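\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\T}{\mathcal T}
\newcommand{\A}{\mathcal A}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ii}{\operatorname{int}}

\begin{document}

\title[High multiplicities in Teichm\"uller space]
{High multiplicities of simple closed geodesics and submanifolds of Teichm\"uller space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McShane and Parlier proved that every non-constant path in Teichm\"uller space contains a surface with two simple closed geodesics of equal length. We show that every compact set of dimension $k$ contains a surface with $k+1$ such geodesics, and that every submanifold of large dimension $k$ contains one with at least $k^{0.7\log\log k}$. In particular, a multiplicity superpolynomial in the genus occurs on a dense set. We also construct closed surfaces of every large genus $g$ with at least $1.16^g$ simple closed geodesics of equal length.
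\end{abstract}

\maketitle

\section{Introduction}

The \emph{simple multiplicity} $\mult(X)$ of a hyperbolic surface $X$ is the supremum, over $L>0$, of the number of interior simple closed geodesics of length $L$. McShane and Parlier \cite[Theorem 1.1]{MP} showed that it equals $1$ outside a meagre subset of Teichm\"uller space $\T$, and yet is at least $2$ somewhere on every non-constant path. Their theorem raises the following questions.

\medskip
Which multiplicities must appear in a family with $k$ parameters?

\medskip
Can a path avoid multiplicity $3$?

\medskip
How large can the multiplicity be in a given genus?

\medskip
Counting equations suggests that the answer to the first question is $k+1$. This much is indeed forced, but for large $k$ the true answer exceeds every polynomial in $k$. The second question has a positive answer, and for the third we give an exponential lower bound.

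Our main result holds in every signature.

\begin{theorem}\label{thm:main}
Let $\A$ be a subset of $\T$.
\begin{enumerate}
\item If $\A$ is compact and has topological dimension at least $k\ge1$, then some surface in $\A$ has $k+1$ distinct simple closed geodesics of the same length.
\item If $\A$ is a $C^1$ submanifold of dimension $k\ge144\cdot4^r$, where $r\ge2$ is an integer, then some surface in $\A$ has infinitely many lengths each of which is shared by at least $r!$ simple closed geodesics.
\end{enumerate}
\end{theorem}

The case $k=1$ of (1) gives the statement on paths in \cite{MP}. In (2) one can take $r=\lfloor\log_4(k/144)\rfloor$. As $1/\log4>0.7$, Stirling's formula gives $r!\ge k^{0.7\log\log k}$ for large $k$. Taking $\A$ to be open, we obtain:

\begin{corollary}\label{cor:dense}
If $d=\dim\T$ is large enough, then the surfaces $X$ with $\mult(X)\ge d^{\,0.7\log\log d}$ are dense in $\T$.
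\end{corollary}

Along a path one can force many pairs, but one cannot force a triple.

\begin{theorem}\label{thm:paths}
\begin{enumerate}
\item In genus at least $2$, every non-constant path in $\T$ contains a surface with infinitely many pairs of simple closed geodesics of equal length.
\item For closed or cusped surfaces, the set where $\mult\ge3$ is a countable union of submanifolds of codimension $2$. Every path is a uniform limit of non-constant paths along which $\mult\le2$.
\end{enumerate}
\end{theorem}

If the surface may be chosen freely, much higher multiplicities occur.

\begin{theorem}\label{thm:exp}
For every sufficiently large $g$ there is a closed hyperbolic surface $X$ of genus $g$ with $\mult(X)\ge1.16^{\,g}$.
\end{theorem}

Let us compare these statements with what is known. When non-simple geodesics are counted too, multiplicities are unbounded on every surface, as Randol \cite{Ra} deduced from trace identities of Horowitz. For simple geodesics the opposite is expected (see \cite{Sc,GMS}).

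\begin{conjecture}[Rivin]\label{conj}
The simple multiplicity of a hyperbolic surface is bounded in terms of its topology.
\end{conjecture}

This is open even for the modular torus, where the Markoff conjecture predicts the value $6$ and Doan, Li and Nguyen \cite{DLN} bound the multiplicity of a length $L$ by $O((\log L)^2)$. We neither prove nor disprove Conjecture \ref{conj}.

The closest work to Theorem \ref{thm:main} is that of Doan and Vo \cite{DV}. For positive genus and fixed boundary lengths, they show that surfaces with $d+1$ simple closed geodesics whose lengths have prescribed ratios are dense, where $d$ is the dimension of the Teichm\"uller space. For equal lengths, part (1) extends this from balls to arbitrary compact sets, and part (2) replaces the linear bound by a superpolynomial one. The closest work to Theorem \ref{thm:exp} is that of Gaster, Mart\'inez-Granado and Simon \cite{GMS}, who obtain multiplicity $\exp(c|\chi|^{1/3})$ on the principal congruence surfaces, which have cusps. Theorem \ref{thm:exp} shows that a bound in Conjecture \ref{conj} must be at least $\exp(c|\chi|)$, even for closed surfaces.

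Several ideas below are borrowed. Producing equal lengths by high powers of Dehn twists is the method of \cite{MP}, and it is combined with Brouwer's theorem in \cite{DV}. The matrix identity behind the number $r!$ is the folding lemma for continued fractions \cite{MF,PS}; as in the Horowitz--Randol construction, it is applied repeatedly. Theorem \ref{thm:exp} shares with \cite{GMS} the principle of comparing a weighted count of geodesics with a sum over the integers.

\medskip
\noindent{\bf Organization.}
\medskip

After some preliminaries, we prove Theorem \ref{thm:main}(1) in Section \ref{sec:dim} and Theorem \ref{thm:paths} in Section \ref{sec:paths}. Theorem \ref{thm:main}(2) takes two steps. Section \ref{sec:thin} shows that every sufficiently thin planar surface of a given type occurs inside some member of $\A$, and Section \ref{sec:fold} builds arbitrarily thin planar surfaces of high multiplicity. Theorem \ref{thm:exp} is proved in Section \ref{sec:exp}, which is independent of the rest.

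\section{Preliminaries}

General references are \cite{Bu} and \cite{FM}. Throughout, $S$ is a connected orientable surface of genus $g$ with $n$ holes, where $3g-3+n\ge1$. The space $\T$ consists of the marked hyperbolic structures on $S$, under either of two conventions: all holes are cusps, or, as in \cite{MP}, all holes are boundary geodesics whose lengths may vary. Spaces with fixed boundary lengths are submanifolds of the latter, so Theorem \ref{thm:main} applies to them too. In both cases $\dim\T\le6g-6+3n$.

A \emph{curve} is the isotopy class of an essential, non-peripheral simple closed curve. Its geodesic length $\ell_X(\alpha)$ is an analytic function of $X$. We write $\ii$ for geometric intersection number and $T_\alpha$ for the Dehn twist about $\alpha$.

It is classical that the lengths of all curves, together with the boundary lengths, determine a marked surface. We also use the following.

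\begin{theorem}\label{thm:rigid}
If $K\subset\T$ is connected and all ratios of lengths of curves are constant on $K$, then $K$ is a point.
\end{theorem}

Indeed, for closed or cusped surfaces the ratios determine the surface \cite[Theorem 3.1]{Th}. With geodesic boundary they determine it up to finitely many possibilities \cite[Theorem 2.2]{MP}.

For curves $\alpha,\xi$ and $N\ge0$ we have the standard estimate
\begin{equation}\label{eq:twist}
\ell_X(T_\alpha^N\xi)=N\ii(\alpha,\xi)\,\ell_X(\alpha)+O(1),
\end{equation}
uniformly for $X$ in a compact set; see \cite[Lemma 3.2]{MP} and \cite[\S2.2]{DV}.

\begin{lemma}\label{lem:orbit}
Let $S'$ be $S$ or a connected subsurface cut out by curves. Let $\mathcal O$ be the orbit of a curve $\beta$ of $S'$ under the group generated by the Dehn twists of $S'$. If the lengths of the curves in $\mathcal O$ are constant on a set $K\subset\T$, then so are the lengths of all curves of $S'$. The same holds for ratios of lengths.
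\end{lemma}

\begin{proof}
Any curve $\alpha$ of $S'$ crosses some $\xi\in\mathcal O$: if it does not cross $\beta$, twist $\beta$ about a curve which crosses both. The curves $T_\alpha^N\xi$ belong to $\mathcal O$, and \eqref{eq:twist} recovers $\ell(\alpha)$ from their lengths.
\end{proof}

Finally, let $x_1,x_2,y_2,y_1$ be ideal points in this cyclic order, in the disc or the upper half-plane. The distance $d$ between the geodesics $x_1y_1$ and $x_2y_2$ satisfies
\begin{equation}\label{eq:cross}
\sinh^2\frac d2=\frac{|x_1-x_2|\,|y_1-y_2|}{|x_1-y_1|\,|x_2-y_2|}.
\end{equation}
Both sides are M\"obius invariant, and the formula is immediate for concentric semicircles.

\section{Dehn twists and topological dimension}\label{sec:dim}

Recall that a compact metric space has dimension at most $q$ if and only if it has finite open covers by arbitrarily small sets, with no point lying in more than $q+1$ of them. A \emph{continuum} is a compact connected set. The next lemma, a variant of Alexandroff's theorem on $\varepsilon$-maps, takes the place of the intermediate value theorem.

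\begin{lemma}\label{lem:walls}
Let $\A$ be a compact metric space. Suppose that for each $\varepsilon>0$ there are continuous functions $f_1,\dots,f_m$ on $\A$ such that
\begin{enumerate}
\item on each continuum of diameter at least $\varepsilon$, some $f_i$ takes both signs;
\item at most $q$ of the $f_i$ vanish at any one point.
\end{enumerate}
Then $\dim\A\le q$.
\end{lemma}

\begin{proof}
By (2) and compactness, we may rescale so that at each point at most $q$ of the $|f_i|$ are less than $1$. Truncating the $f_i$ at $\pm1$ gives a continuous map $F$ from $\A$ to the $q$-skeleton $\Sigma$ of the cube $[-1,1]^m$.

By (1), the components of a fibre of $F$ have diameter less than $\varepsilon$. The fibre is compact, so it is a finite disjoint union of compact sets of diameter less than $\varepsilon$. Hence each point of $\Sigma$ has a neighborhood whose preimage is a finite disjoint union of open sets of diameter less than $\varepsilon$. Refine these neighborhoods to a finite open cover of $\Sigma$ in which no point lies in more than $q+1$ sets. Taking preimages, and splitting each into its small pieces, gives the required cover of $\A$.
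\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Suppose that $\mult\le k$ on $\A$. Fix a metric on $\A$, a number $\varepsilon>0$ and a curve $\gamma_0$. If $K\subset\A$ is a continuum of diameter at least $\varepsilon$, Theorem \ref{thm:rigid} gives a curve $\gamma$ and $\rho>0$ such that $\rho\ell(\gamma)-\ell(\gamma_0)$ takes both signs on $K$.

These continua form a compact space in the Hausdorff metric. So there are $\eta>0$ and finitely many functions $L_i=\rho_i\ell(\gamma_i)$, $0\le i\le m$, with $\rho_0=1$, such that on each $K$ some $L_i-L_0$ takes a value above $\eta$ and a value below $-\eta$. Discarding repetitions, we may assume that the $L_i$ are pairwise different as functions on $\A$.

Choose curves $\xi_i$ crossing $\gamma_i$, and put
$$\alpha_i=T_{\gamma_i}^{\lfloor N\rho_i/\ii(\gamma_i,\xi_i)\rfloor}\xi_i .$$
By \eqref{eq:twist}, $\ell(\alpha_i)/N\to L_i$ uniformly on $\A$ as $N\to\infty$. For large $N$ the curves $\alpha_0,\dots,\alpha_m$ are therefore distinct, and the functions $f_i=\ell(\alpha_i)-\ell(\alpha_0)$, $i\ge1$, satisfy condition (1) of Lemma \ref{lem:walls}. Since $\mult\le k$, at most $k-1$ of them vanish at any point. Thus $\dim\A\le k-1$, a contradiction.
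\end{proof}

\section{Multiplicities along a path}\label{sec:paths}

\begin{proof}[Proof of Theorem \ref{thm:paths}(1)]
By Theorem \ref{thm:rigid} and Lemma \ref{lem:orbit}, the length ratio of some two non-separating curves varies along the path. Since $g\ge2$, they are joined by a sequence of non-separating curves, each disjoint from the next \cite[Theorem 4.4]{FM}. If two consecutive curves together separate $S$, then one side has positive genus, and we insert between them a non-separating curve of that side. We thus find disjoint curves $a,b$ with connected complement such that $\ell(b)/\ell(a)$ is not constant on the path.

By the classification of surfaces there is a chain $a,\alpha,\beta,b$ in which consecutive curves meet once and the others are disjoint. Choose a fraction $p/q$ strictly between two values of $\ell(b)/\ell(a)$. The curves $\alpha'=T_a^{Np}\alpha$ and $\beta'=T_b^{Nq}\beta$ are the images of $\alpha,\beta$ under $T_a^{Np}T_b^{Nq}$, so they meet once. By \eqref{eq:twist}, for large $N$ the function $\ell(\alpha')-\ell(\beta')$ changes sign on the path. It therefore vanishes at some $X$.

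The group of the one-holed torus of $X$ filled by $\alpha',\beta'$ then has generators $A,B\in SL(2,\R)$ with $\tr A=\tr B$. Exchanging $A$ and $B$ preserves $(\tr A,\tr B,\tr AB)$, and hence the trace of every word. So in this torus the curves of slopes $u/v$ and $v/u$ have the same length, for all coprime $u,v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:paths}(2)]
Any curve $\alpha$ is the only closed leaf of some maximal geodesic lamination, and every other curve crosses this lamination. The corresponding stretch vector $v_\alpha\in T_X\T$ satisfies
\begin{equation}\label{eq:stretch}
d\log\ell(\alpha)(v_\alpha)=1,\qquad d\log\ell(\beta)(v_\alpha)<1\quad\text{for every curve }\beta\ne\alpha;
\end{equation}
see \cite[\S5]{Th} and \cite[Lemma 4.2]{HOP}.

Suppose that three distinct curves have the same length on $X$. If their length differentials at $X$ lay on an affine line, then one of them, say $d\ell(\alpha)$, would be a convex combination of the other two. Evaluating on $v_\alpha$ contradicts \eqref{eq:stretch}. Hence the locus where the three lengths agree is a submanifold of codimension $2$.

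In Fenchel--Nielsen coordinates, almost every segment misses all of these countably many submanifolds. It remains to approximate the given path by polygonal paths with generic vertices.
\end{proof}

\section{Surfaces with a prescribed thin subsurface}\label{sec:thin}

Let $G$ be a finite connected trivalent graph in the sphere, with $E$ edges and no loops. Multiple edges are allowed, and $E\ge3$. Let $Y$ be a regular neighborhood of $G$. The arcs dual to the edges cut $Y$ into hexagons.

For a hyperbolic structure $Z$ on $Y$ with geodesic boundary, let $d_e(Z)$ be the length of the orthogeodesic dual to the edge $e$. A right-angled hexagon is determined by three alternate sides, so the numbers $d_e(Z)$ determine $Z$. We call $Z$ \emph{$\delta$-thin} if they are all less than $\delta$.

\begin{proposition}\label{prop:thin}
Let $\A\subset\T$ be a $C^1$ submanifold of dimension $k\ge12E$. There is $\delta>0$ such that every $\delta$-thin structure on $Y$ is isometric to a subsurface, bounded by geodesics, of some $X\in\A$.
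\end{proposition}

We shall control each $d_e$ by twisting about a curve of its own. Call \emph{pocket} a subsurface of $S$ cut off by a single curve, whose genus and number of holes of $S$ add up to $2$.

\begin{lemma}\label{lem:pockets}
There are $E$ disjoint pockets whose boundary lengths have linearly independent differentials on the tangent space to $\A$ at some point.
\end{lemma}

\begin{proof}
From $12E\le\dim\T\le6(g+n)-6$ we get $g+n\ge2E+1$. Suppose that $j$ such pockets have been found, where $0\le j<E$. Near the point in question, the common level set in $\A$ of their boundary lengths is a connected $C^1$ submanifold $K$ of dimension $k-j$, along which the $j$ differentials remain independent. The complement $S'$ of these pockets contains a further pocket, whose boundary is non-peripheral in $S'$.

Assume that all such further pockets have constant boundary length on $K$. By Lemma \ref{lem:orbit}, all curves of $S'$ have constant length on $K$. Then the marked hyperbolic structure on $S'$ is constant on $K$. For closed or cusped $S$, this is because the boundary lengths of $S'$ are constant too. Otherwise it is Theorem \ref{thm:rigid} applied to $S'$.

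Each of the $j$ pockets accounts for at most $9$ of the remaining Fenchel--Nielsen coordinates, the worst case being genus $2$, with eight interior coordinates and one twist. So $k-j\le9j$, contradicting $k\ge12E$.

Some further pocket therefore has a boundary length whose differential along $K$ is non-zero at some point. At that point the $j+1$ differentials are independent.
\end{proof}

Index these pockets $D_e$ by the edges of $G$, and let $\beta_e$ be the curve bounding $D_e$. We embed $Y$ in $S$ as follows. On the sphere, take a small disc around the midpoint of each edge $e$. Add a handle or a hole to each of the two halves into which $e$ cuts it, so that it becomes a copy of $D_e$. Add the remaining handles and holes of $S$ away from $G$ and from the discs. By the classification of surfaces, the result can be identified with $S$ so that each modified disc is $D_e$.

Every face of $G$ has at least two sides, so every component of $S\setminus Y$ has negative Euler characteristic. Hence, for each homeomorphism $\varphi$ of $S$ and each $X\in\T$, the subsurface $\varphi(Y)$ is isotopic to one with geodesic boundary. This gives a marked structure $Z(X,\varphi)$ on $Y$. Write
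$$u_e(Z)=-\log\sinh\frac{d_e(Z)}2 .$$

\begin{lemma}\label{lem:estimate}
For each compact $Q\subset\T$ there is a constant $C$ such that, for all $X\in Q$, all integers $N_e\ge0$ and $\varphi=\prod_eT_{\beta_e}^{N_e}$,
$$\bigl|u_e(Z(X,\varphi))-N_e\,\ell_X(\beta_e)\bigr|\le C\quad\text{for every edge }e.$$
\end{lemma}

\begin{proof}
Take the $\beta_e$ to be geodesic, and lift to the disc model. The lifts of the $\beta_e$ cut the disc into regions arranged in a tree. Consider two successive crossings of these curves by a reduced path in $G$. Either they lie on different curves, or they are the ends of an arc $G\cap D_e$, which is essential in $D_e$. So a lifted reduced path never backtracks in the tree. In particular, each end of a lifted boundary curve of $Y$ lies behind every lift that it crosses on its way there.

Fix a lift $\tilde e$ of $e$. It crosses two lifts $B,B'$ of $\beta_e$. Let $R$ be the region behind $B$ which contains an endpoint of $\tilde e$. The two other edges at this endpoint leave $R$ through distinct lifts $B_1,B_2$. The closed arcs $I_1,I_2$ of the circle behind $B_1,B_2$ are disjoint from each other and from the endpoints of $B$. Define $I_1',I_2'$ behind $B'$ in the same way. With suitable numbering, the two lifted boundary curves of $Y$ which run alongside $\tilde e$ go from $I_1$ to $I_1'$ and from $I_2$ to $I_2'$.

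Lift $\varphi$ so that it is the identity on the region between $B$ and $B'$, away from the twisting collars. On $R$, again away from the collars, it agrees with $\psi^{N_e}$, where $\psi$ is a translation of length $\ell_X(\beta_e)$ along $B$. Its extension to the circle therefore sends $I_i$ onto $\psi^{N_e}(I_i)$, whatever the other exponents are.

Let $x_1y_1$ and $x_2y_2$ be the geodesics corresponding to the images of the two boundary curves. Their distance is $d_e(Z(X,\varphi))$, and $x_i=\psi^{N_e}(z_i)$ for some $z_i\in I_i$. Since $I_1\cup I_2$ avoids the fixed points of $\psi$, the derivative of $\psi^{N_e}$ there is comparable to $\exp(-N_e\ell_X(\beta_e))$. Thus
$$|x_1-x_2|=|z_1-z_2|\,\bigl|(\psi^{N_e})'(z_1)\,(\psi^{N_e})'(z_2)\bigr|^{1/2}\asymp\exp(-N_e\ell_X(\beta_e)).$$
The same estimate holds for $|y_1-y_2|$. Also $|x_i-y_i|\asymp1$, because $x_i$ lies behind $B$ and $y_i$ behind $B'$. The implied constants depend only on the positions of six lifts, which vary continuously with $X$, so they are uniform on $Q$. Now apply \eqref{eq:cross}.
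\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:thin}]
By Lemma \ref{lem:pockets} and the implicit function theorem, there is a cube $\prod_e[l_e-\eta,l_e+\eta]$ and a continuous map $\lambda\mapsto X(\lambda)$ from it to $\A$ with $\ell_{X(\lambda)}(\beta_e)=\lambda_e$. Apply Lemma \ref{lem:estimate} to its image.

Given a $\delta$-thin structure $Z$, put $N_e=\lfloor u_e(Z)/l_e\rfloor$. If $\delta$ is small enough, then $N_e\eta>C+l_e$ for all $e$. The continuous functions
$$F_e(\lambda)=u_e\bigl(Z(X(\lambda),\varphi)\bigr)-u_e(Z)$$
satisfy $|F_e(\lambda)-N_e(\lambda_e-l_e)|\le C+l_e$. So $F_e$ is negative on the face $\lambda_e=l_e-\eta$ and positive on the opposite face. By the Poincar\'e--Miranda theorem the $F_e$ have a common zero $\lambda$, and there $Z(X(\lambda),\varphi)=Z$.
\end{proof}

\section{Folding and thin surfaces of high multiplicity}\label{sec:fold}

This section is devoted to the following construction.

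\begin{proposition}\label{prop:fold}
For each $r\ge2$ there is a graph $G$ as in Section \ref{sec:thin}, with $E<12\cdot4^r$, that has the following property. For every $\delta>0$, some $\delta$-thin structure on $Y$ contains $r!$ mutually isometric four-holed spheres with geodesic boundary, no two of which share a closed geodesic.
\end{proposition}

\subsection{The surface}

We fix $r$ and let $s>0$ be small. Implied constants depend only on $r$. Put $\varepsilon=s^{r+1}$ and, in $PSL(2,\R)$,
$$U(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad J=J^{-1}=\begin{pmatrix}0&-\varepsilon\\1/\varepsilon&0\end{pmatrix}.$$
A \emph{gate at} $x\in\R$ is the semicircle of Euclidean radius $\varepsilon$ centered at $x$. A \emph{panel} is the part of the upper half-plane above finitely many gates with disjoint closures. We always glue a gate at $y$ to a gate at $x$ of another panel by the isometry
\begin{equation}\label{eq:glue}
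U(x)JU(-y):\ z\longmapsto x-\frac{\varepsilon^2}{z-y},
\end{equation}
which takes the outside of the first gate to the inside of the second.

For $1\le i,j\le r$ and $p\in\{0,1\}^r$, set
$$t_{j,i}=\exp(2^js^i),\qquad x_j(p)=\sum_{i=1}^rp_i\,(t_{j,i}-1).$$
Since $t_{j,i}-1\asymp s^i$, each $x_j$ is increasing for the lexicographic order. Moreover $|x_j(p)-x_j(p')|\asymp s^i$ when $p$ and $p'$ first differ in place $i$.

We take two end panels $P_0$ and $P_{2^r}$, and join them by four chains of panels, indexed by $\nu\in\{0,1\}^2$. Put $a_\nu=\nu_1/s+\nu_2$. Each chain has its own panels $P_1,\dots,P_{2^r-1}$. The gates of chain $\nu$ are labelled by $p\in\{0,1\}^r$ and placed as follows.
\begin{itemize}
\item The panel $P_0$ has exit gates at $a_\nu+x_1(p)$.
\item For $0<h<2^r$, write $h=2^{j-1}(2m+1)$. The panel $P_h$ has entry gates at $(-1)^hx_j(p)$ and exit gates at $(-1)^h\bigl((-1)^m+x_j(p)\bigr)$.
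\item The panel $P_{2^r}$ has entry gates at $-a_\nu+x_1(p)$.
\end{itemize}
In each chain, glue entry gate $p$ of $P_{h+1}$ to exit gate $p$ of $P_h$. The gates of a panel are at positive distance from one another, so the result is a complete oriented hyperbolic surface without cusps. Let $Z_s$ be its convex core.

There are $4(2^r-1)+2$ panels and $4^{r+1}$ gluings, so $|\chi(Z_s)|<4^{r+1}$. The surface is planar. Indeed, the gates joining $P_h$ to $P_{h+1}$ are consecutive in both panels and occur in opposite orders, because of the factor $(-1)^h$. They thus form a family of parallel bands, and replacing each family by one band does not change the genus. What remains is two discs joined by four bands, and these again occur in opposite orders at the two ends.

\subsection{Thinness}

Give each gate of a panel a binary address. In an inner panel this is one digit for entry or exit, followed by $p$. In an end panel it is $\nu$ followed by $p$. A \emph{cluster} is the set of gates of a panel whose addresses have a given non-empty prefix; single gates are included.

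If the prefix ends just after the first $i$ digits of $p$, where $0\le i\le r$, then the cluster has Euclidean diameter $O(s^{i+1})$, and its distance to the other gates is at least a constant times $s^i$. If the prefix is $\nu_1$ alone, these two quantities are of order $1$ and $1/s$. In all cases,
\begin{equation}\label{eq:cluster}
\text{diameter of a cluster}\ \le\ \theta\cdot\text{its distance to the other gates},\qquad\theta=O(s).
\end{equation}

In each panel, draw the tree which joins each cluster of more than one gate to its two halves, and joins the two largest clusters to each other. Clusters consist of consecutive gates, so this tree embeds in the panel with its leaves on the gates. Joining the leaves across the gates gives a trivalent spine $G$ without loops, which does not depend on the small parameter $s$. Its number of edges is $E=3|\chi(Z_s)|<12\cdot4^r$.

\begin{lemma}\label{lem:isthin}
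For each edge $e$ of $G$, we have $d_e(Z_s)\to0$ as $s\to0$.
\end{lemma}

\begin{proof}
In the tree of some panel, $e$ separates a cluster from the other gates. Develop the universal cover starting from this panel. The two boundary geodesics alongside $e$ have endpoints $x_1,x_2$ under gates of the cluster, and endpoints $y_1,y_2$ under other gates. By \eqref{eq:cluster}, $|x_1-x_2|\le\theta|x_i-y_i|$ for $i=1,2$. Inserting
$$|y_1-y_2|\le|y_1-x_1|+|x_1-x_2|+|x_2-y_2|$$
in \eqref{eq:cross} gives $\sinh^2(d_e/2)\le2\theta+\theta^2$.
\end{proof}

\subsection{Isometric subsurfaces}

Let $\pi$ be a permutation of $\{1,\dots,r\}$. Put $p^0=(0,\dots,0)$. For $0<h=2^{j-1}(2m+1)<2^r$, obtain $p^h$ from $p^{h-1}$ by changing the digit in place $\pi(j)$. This is the reflected Gray code with its digits permuted, and the sequence determines $\pi$.

In each chain, follow the path which leaves $P_h$ by exit gate $p^h$. These four paths, joined by the subtrees they span in the end panels, form a connected subgraph $G_\pi\subset G$ of rank $3$. As $Z_s$ is planar, $G_\pi$ determines a four-holed sphere $Y_\pi\subset Z_s$ with geodesic boundary. A reduced cycle in $G_\pi$ contains one of the four paths entirely, so it determines $\pi$. Hence different $Y_\pi$ share no closed geodesic.

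\begin{lemma}\label{lem:isometric}
The $r!$ surfaces $Y_\pi$ are isometric.
\end{lemma}

\begin{proof}
Put $\tau_1=-t_{1,\pi(1)}$, and $\tau_j=t_{j,\pi(j)}$ for $j\ge2$. At step $h=2^{j-1}(2m+1)$, the digit in place $\pi(j)$ has already been changed $m$ times. It therefore goes from $0$ to $1$ if $m$ is even, and from $1$ to $0$ if $m$ is odd. So in $P_h$, the position of the exit gate used minus that of the entry gate used is
$$\Delta_h=(-1)^h(-1)^m\bigl(1+(t_{j,\pi(j)}-1)\bigr)=(-1)^m\tau_j .$$
For $0<h<2^{l-1}$, replacing $h$ by $2^l-h$ preserves $j$ and changes the parity of $m$. Thus $\Delta_{2^l-h}=-\Delta_h$, while $\Delta_{2^{l-1}}=\tau_l$. It follows that the products
$$W_l=JU(\Delta_1)JU(\Delta_2)\cdots U(\Delta_{2^l-1})J$$
satisfy the folding relation
$$W_0=J,\qquad W_l=W_{l-1}U(\tau_l)W_{l-1}^{-1}.$$
If $W$ has lower left entry $c$, then $WU(\tau)W^{-1}$ has lower left entry $-\tau c^2$. Up to sign, the lower left entry of $W_r$ is therefore
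$$c=\varepsilon^{-2^r}\prod_{j=1}^rt_{j,\pi(j)}^{\,2^{r-j}}=\varepsilon^{-2^r}\exp\Bigl(2^r\sum_{j=1}^rs^{\pi(j)}\Bigr),$$
which does not depend on $\pi$. We can thus write
$$W_r=U(v)J'U(w),\qquad J'=\begin{pmatrix}0&-1/c\\c&0\end{pmatrix},$$
where only the real numbers $v,w$ depend on $\pi$.

By \eqref{eq:glue}, the change of coordinates from $P_{2^r}$ to $P_0$ along the path in chain $\nu$ is $H_\nu=U(a_\nu)W_rU\bigl(a_\nu-x_1(p^{2^r-1})\bigr)$. The Fuchsian group of $Y_\pi$ is generated by the elements
$$H_\nu H_\mu^{-1}=U(v)\,\bigl[U(a_\nu)J'U(a_\nu-a_\mu)J'^{-1}U(-a_\mu)\bigr]\,U(v)^{-1}.$$
The bracket is independent of $\pi$. So the $r!$ groups are conjugate, and their convex cores $Y_\pi$ are isometric.
\end{proof}

Lemmas \ref{lem:isthin} and \ref{lem:isometric} complete the proof of Proposition \ref{prop:fold}.

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Take $G$ from Proposition \ref{prop:fold}. Then $k\ge144\cdot4^r>12E$. By Proposition \ref{prop:thin}, for small $s$ some $X\in\A$ contains a copy of $Z_s$. The simple closed geodesics of a four-holed sphere have infinitely many different lengths. Each of these lengths occurs in all the $Y_\pi$, and so belongs to $r!$ distinct simple closed geodesics of $X$.
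\end{proof}

\section{Closed surfaces with exponential multiplicity}\label{sec:exp}

We now arrange for many words with small integer traces to be simple on the same surface.

\begin{proof}[Proof of Theorem \ref{thm:exp}]
The matrices
$$A=\begin{pmatrix}1&\sqrt5\\0&1\end{pmatrix},\qquad B=\begin{pmatrix}1&0\\\sqrt5&1\end{pmatrix}$$
freely generate a Fuchsian group. Its quotient is a pair of pants with two cusps, given by $A$ and $B$, and a funnel, given by $AB^{-1}$, of trace $-3$. A diagonal conjugation changes the off-diagonal entries to $1$ and $5$, so all traces in the group are integers.

Let $m=2g\ge4$, and take the cyclic cover defined by $A,B\mapsto1\in\Z/m\Z$. It has a spine with vertex set $\Z/m\Z$ and two edges $a_i,b_i$ from $i-1$ to $i$, for $1\le i\le m$. The boundary cycles are $a_1\cdots a_m$, $b_1\cdots b_m$ and the $m$ bigons $a_ib_i^{-1}$, so the cover is planar.

Delete the edges $b_1$ and $a_m$. The boundary cycles of the remaining graph are $m-2$ bigons, together with $a_1b_2\cdots b_m$ and $a_1\cdots a_{m-1}b_m$. The last two both have trace $2+5(m-1)$. The convex core $Y$ of the corresponding subgroup is thus a compact sphere with $2g$ boundary geodesics, which can be matched in pairs of equal length. Gluing these pairs gives a closed surface $X$ of genus $g$.

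Let $\mathcal W$ be the set of words
$$w=A^{n_1}B^{n_2}\cdots A^{n_{2q-1}}B^{n_{2q}},\qquad q\ge1,\quad n_i\ge1,\quad\sum n_i=m.$$
Read from the vertex $0$, these are distinct embedded cycles which avoid $b_1$ and $a_m$. They give distinct simple closed geodesics of $Y$, and only the two on the boundary become identified in $X$. So any given trace occurs at most $2\mult(X)$ times in $\mathcal W$.

Put $M(x)=\left(\begin{smallmatrix}x&1\\1&0\end{smallmatrix}\right)$ and $\kappa=(3+\sqrt5)/2$. Then $w=\prod_iM(\sqrt5\,n_i)$. The operator norm of $M(\sqrt5\,n)$ is $(\sqrt5\,n+\sqrt{5n^2+4})/2\le\kappa n$, and hence
$$\tr w\le2\prod_i\kappa n_i\le2\kappa^m .$$
Since the traces are positive integers,
\begin{equation}\label{eq:pigeon}
\sigma_m:=\sum_{w\in\mathcal W}\prod_i\frac1{\kappa n_i}\le\sum_{w\in\mathcal W}\frac2{\tr w}\le4\mult(X)\bigl(1+\log(2\kappa^m)\bigr).
\end{equation}

The numbers $\sigma_m$ are defined for all $m$, and their generating function is $F^2/(1-F^2)$, where $F(z)=-\kappa^{-1}\log(1-z)$. In the unit disc this function is meromorphic with a single, simple pole, at $z_0=1-e^{-\kappa}$. Therefore $\sigma_m\sim Cz_0^{-m}$ for some $C>0$. Now \eqref{eq:pigeon} gives $\mult(X)\ge c\,z_0^{-2g}/g$ for some $c>0$, and $z_0^{-2}=1.163\ldots>1.16$.
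\end{proof}

\begin{rem}
The $m$-holed sphere $Y$ can also be completed to a surface of any signature with $g+n\ge2m$. So the supremum of $\mult$ over $\T$ grows at least exponentially in $|\chi(S)|$, uniformly over all signatures.
\end{rem}

\section{Concluding remarks, problems}

The two constructions are of different kinds. The surfaces of Section \ref{sec:exp} contain a rigid piece with integer traces and short geodesics, and cannot be moved into a prescribed open set. The coincidences of Section \ref{sec:fold} persist as $s\to0$, which is what allows them to occur densely. The constants have not been optimized, and part (2) of Theorem \ref{thm:main} overtakes part (1) only for very large $k$. The only value of $k\ge1$ for which we have shown a bound to be optimal is $k=1$.

\medskip
\noindent{\bf Problems:}
\begin{enumerate}
\item Is a multiplicity exponential in the genus attained on a dense set? By Proposition \ref{prop:thin}, it would suffice to find arbitrarily thin planar surfaces whose multiplicity is exponential in $E$.
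\item Does Theorem \ref{thm:main}(2) hold for all compact sets of dimension $k$?
\item Is there a constant $C$ with $\mult(X)\le C^g$ for all closed surfaces of genus $g$? By Theorem \ref{thm:exp}, this would be the best possible form of Conjecture \ref{conj}, up to the value of $C$.
\end{enumerate}

\end{document}
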